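\documentclass[12pt]{article}

\usepackage[top=2.5cm, bottom=3cm, left=3cm, right=3cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\sft}{\mathsf{t}}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\inpr}[2]{\langle{#1,#2}\rangle}

\title{Induced Aluthge iterations converge to normal matrices for every nontrivial operator mean}
\author{Claude}
\date{Autonomous unpublished manuscript}

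\begin{document}
\maketitle

\begin{abstract}
Every Kubo--Ando mean induces a transform of matrices: the geometric mean gives the Aluthge transform,
and the arithmetic mean gives the mean transform.
We prove that for every nontrivial mean the iterates of every matrix, invertible or not, converge to a normal matrix.
This settles the convergence problem for Yamazaki's induced Aluthge transforms, and contains the
Antezana--Pujals--Stojanoff theorem as a special case.
For all these means except the weighted arithmetic ones, we also prove norm convergence for every compact operator.
\end{abstract}

\section{Introduction}
Two procedures for moving an operator towards normality are the starting point of this paper.
Let $T=U|T|$ be the polar decomposition of a bounded operator on a Hilbert space $H$, and let $0<\lambda<1$.
The first procedure is the $\lambda$-Aluthge transform
\[T\mapsto |T|^\lambda U|T|^{1-\lambda},\]
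which for $\lambda=1/2$ goes back to \cite{A1990}.
Confirming a conjecture of Jung, Ko and Pearcy \cite{JKP2003} in finite dimensions,
Antezana, Pujals and Stojanoff \cite{APS2011} proved that its iterates converge to a normal matrix whenever $T$ is a matrix.

The second procedure is the weighted mean transform
\[T\mapsto \lambda|T|U+(1-\lambda)U|T|.\]
It was introduced for $\lambda=1/2$ in \cite{LLY2014}, and its iterates were studied by Chabbabi, Curto and Mbekhta \cite{CCM2019}.
For an invertible matrix, $U$ does not change under the iteration, and convergence becomes a linear problem (see \cite{Y2021}).
For a singular matrix, $U$ may change at every step, and the transform is not even continuous.

Yamazaki \cite{Y2021} placed both procedures in a family indexed by the operator means of Kubo and Ando \cite{KA1980}.
Let $m(s,t)$ be the scalar function attached to such a mean.
If $T$ is a matrix or a compact operator, and $|T|=\sum_s sP_s$ is the spectral decomposition, the
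\textit{induced Aluthge transform} of $T$ is
\begin{equation}\label{induced}
\Delta(T)=\sum_{s,t}m(s,t)P_sUP_t.
\end{equation}
The two procedures correspond to $m(s,t)=s^\lambda t^{1-\lambda}$ and $m(s,t)=\lambda s+(1-\lambda)t$.
The harmonic, logarithmic, Heinz and power means give further examples.
The problem, taken up in \cite{Y2021} and \cite{OY2025}, is whether $\{\Delta^n(T)\}_n$ converges for every matrix $T$ and every mean
other than the two trivial means $s$ and $t$.
Osaka and Yamazaki \cite{OY2025} proved this for invertible centered matrices.
They also obtained further results for the arithmetic and power means, some of them for compact operators.
To our knowledge the general problem has remained open, even for invertible matrices.

We solve this problem: for every nontrivial operator mean, the iterates of every matrix converge to a normal matrix (Theorem \ref{main}).
For singular matrices this holds however $U$ is extended to the kernel at each step.
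For the weighted mean transform, the convergence is always exponentially fast.
For every other nontrivial mean, the iterates of every compact operator converge in norm to a normal operator (Theorem \ref{compact}).
In the compact case of the geometric mean, convergence of the singular values was shown by Stankovi\'c \cite{S2026}, extending
\cite{An2004}, and norm convergence is stated in a preprint of Bala \cite{Ba2026}.
We claim no novelty for that mean, and we do not use these results.

Our method comes from Izumi's work \cite{I2026} on isospectral flows such as $dX/dt=[\log|X|,X]$.
He follows a solution in a moving orthonormal frame in which it is upper triangular.
The entries joining equal eigenvalues may decay slowly.
The entries joining distinct eigenvalues have their own Lyapunov function and decay exponentially, and they alone
govern the relevant motion of the frame.
(Exponential convergence of spectral projections is also central in \cite{APS2011}, where it comes from the stable manifold theorem.)
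Two obstacles appear for a general mean: $\Delta$ does not preserve the spectrum, and it can be discontinuous at singular matrices.
We therefore apply Izumi's separation twice.
First we use a frame of singular vectors, in which the off-diagonal blocks of $\Delta(T)$ are known exactly and no differentiability is needed.
Then, inside each cluster of singular values, we use a triangular frame.
There $\Delta(T)-T$ agrees to first order with $\lambda[\log|T|,T]$, which is enough to make the eigenvalues converge.

The plan of the paper is the following.
In Section 2, we write $\Delta(T)$ as a positive combination of compressions of $U$.
This shows that the Ky Fan norms decrease, and measures the decrease.

In Section 3, we carry out the two separations (Proposition \ref{radial} and Proposition \ref{angular}).
The first one gives no contraction for the arithmetic means.
We replace it there by an operator inequality comparing the two moduli of the $n$-th iterate (Lemma \ref{moduli}).

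In Section 4, we complete the proof for compact operators and state the case that we leave open.
Two standard perturbation facts are proved in the Appendix.

We write $\M_d$ for the $d$-by-$d$ complex matrices, $\|\cdot\|$ for the operator norm, and $\|\cdot\|_p$ for the Schatten norms.
The singular values of $T$, continued by zeros if necessary, are $s_1(T)\geq s_2(T)\geq\cdots$, and
$\|T\|_{(k)}=\sum_{i\leq k}s_i(T)$ is the Ky Fan norm.
A sequence is \textit{exponentially small} if its norm is $O(q^n)$ for some $q<1$.

\section{The basic properties of the iterates}
We work with compact operators on a separable Hilbert space $H$; for matrices, take $H=\C^d$.
The facts on singular values and operator monotone functions that we use can be found in \cite{B1997}.

\begin{definition}
Let $f:(0,\infty)\to(0,\infty)$ be a smooth function with $f(1)=1$.
We put $\lambda=f'(1)$ and $m(s,t)=tf(s/t)$, and we always assume one of the following conditions:
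\begin{itemize}
\item[(MS)] $f$ is strictly concave.
\item[(MA)] $f(x)=\lambda x+1-\lambda$ with $0<\lambda<1$.
\end{itemize}
\end{definition}

\begin{remark}\label{KuboAndo}
Operator means correspond to positive operator monotone functions $f$ with $f(1)=1$ \cite{KA1980}.
Such a function is real analytic and concave, hence affine or strictly concave.
Thus every nontrivial operator mean satisfies (MS) or (MA).
Condition (MS) is more general: it holds for all power means of exponent $p<1$, also when $p<-1$.
\end{remark}

As $f$ is positive and concave, $f(x)$ increases and $f(x)/x$ decreases.
Hence $m$ is increasing in each variable and extends continuously to $[0,\infty)^2$.
Under (MS), too, we have $0<\lambda<1$.
Moreover $m(s,s)=s$ and $\partial_s\partial_t m=-st^{-2}f''(s/t)\geq 0$.
Comparing $f$ with its tangent at $1$, we get
\begin{equation}\label{between}
\min\{s,t\}\leq m(s,t)\leq \lambda s+(1-\lambda)t.
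\end{equation}
Under (MS), the second inequality is strict for all $s\neq t$ in $[0,\infty)$, and so
\begin{equation}\label{gamma}
\gamma(s,t):=s+t-m(s,t)-m(t,s)>0\qquad (s\neq t).
\end{equation}
Under (MA), we have $\gamma=0$.

\begin{definition}
A \textit{phase} of a compact operator $T$ is a contraction $U$ with $U|T|=T$.
Given a phase, $\Delta(T)$ is the operator satisfying $P_s\Delta(T)P_t=m(s,t)P_sUP_t$ for all eigenvalues $s,t$ of $|T|$.
An \textit{orbit} is a sequence $\{T_n\}_{n\geq0}$ with $T_{n+1}=\Delta(T_n)$, where an arbitrary phase $U_n$ of $T_n$ is used at the $n$-th step.
We write $A_n=|T_n|$.
\end{definition}

The usual partial isometry is a phase, and so is any unitary extension of it.
A phase is isometric on the range of $|T|$, which gives
\[U^*U|T|=|T|,\qquad U|T|U^*=|T^*|.\]

Write $s_i=s_i(T)$, and choose orthonormal eigenvectors $e_i$ of $|T|$ for the nonzero $s_i$.
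For $s_k>0$, let $E_k=E_k(T)$ be the projection onto the span of $e_1,\dots,e_k$, and set
\[\eta_k=\eta_k(T)=\|(I-E_k)UE_k\|_2.\]
Since $U^*UE_k=E_k$, the operator $UE_kU^*$ is a projection of rank $k$, and
\begin{equation}\label{eta}
\|E_k-UE_kU^*\|_2=\sqrt2\,\eta_k,\qquad [E_k,U]=(E_k-UE_kU^*)U.
\end{equation}
If $s_k>s_{k+1}$, then $E_k$ and $UE_kU^*$ are the spectral projections of $|T|$ and $|T^*|$ for their $k$ largest eigenvalues.

The next lemma, a summation by parts, shows in particular that $\Delta(T)$ exists and is compact.
Let $J=\{i;\;s_i>0\}\cup\{\infty\}$, $E_\infty=I$, and $s_\infty=0$.
For finite $i,j\in J$, put
\[c_{ij}=m(s_i,s_j)-m(s_{i+1},s_j)-m(s_i,s_{j+1})+m(s_{i+1},s_{j+1}),\]
\[c_{i\infty}=m(s_i,0)-m(s_{i+1},0),\quad c_{\infty j}=m(0,s_j)-m(0,s_{j+1}),\quad c_{\infty\infty}=0.\]

\begin{lemma}\label{layer}
All $c_{ij}$ are nonnegative, and the following series converge absolutely in norm:
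\[\Delta(T)=\sum_{i,j\in J}c_{ij}E_iUE_j,\qquad T=\sum_{i,j\in J}c_{ij}UE_iE_j.\]
\end{lemma}

\begin{proof}
Nonnegativity follows from the monotonicity of $m$ and from $\partial_s\partial_tm\geq0$.
Telescoping gives
\begin{equation}\label{telescope}
\sum_{i\geq p,\;j\geq q}c_{ij}=m(s_p,s_q)\qquad (p,q\in J).
\end{equation}
In particular the coefficients add up to $s_1$.
We have $E_ie_p=e_p$ for $i\geq p$ and $E_ie_p=0$ for $i<p$, while $E_i$ vanishes on $\ker T$ unless $i=\infty$.
Thus Eq.(\ref{telescope}) shows that the first series has the required matrix entries, and that $\sum c_{ij}E_iE_j=|T|$.
\end{proof}

\begin{lemma}\label{KyFan}
We have $\|\Delta(T)\|_{(k)}\leq\|T\|_{(k)}$ for every $k$.
If $s_k>0$, then
\[\|\Delta(T)\|_{(k)}\leq\|T\|_{(k)}-\tfrac12\gamma(s_k,s_{k+1})\,\eta_k^2.\]
\end{lemma}

\begin{proof}
The contraction $E_iUE_j$ has rank at most $\min\{i,j\}$, so its $k$-th Ky Fan norm is at most $\min\{i,j,k\}$.
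By Eq.(\ref{telescope}),
\[\sum_{i,j}c_{ij}\min\{i,j,k\}=\sum_{p=1}^k\;\sum_{i,j\geq p}c_{ij}=\sum_{p=1}^ks_p.\]
This proves the first statement.
For the second, we improve the estimate of the term $i=j=k$, whose coefficient is $c_{kk}=\gamma(s_k,s_{k+1})$.
With $X=(I-E_k)UE_k$ we have
\[|E_kUE_k|=(E_k-X^*X)^{1/2}\leq E_k-\tfrac12X^*X,\]
and so $\|E_kUE_k\|_{(k)}\leq k-\eta_k^2/2$.
\end{proof}

\begin{cor}\label{singular}
Along every orbit, the limits $\sigma_k=\lim_n s_k(T_n)$ exist.
Moreover $s_k(T_n)\leq h_k$ for all $n$, where $h_k=\|T_0\|_{(k)}/k$ tends to $0$ as $k\to\infty$.
\end{cor}

We call $k$ a \textit{gap} of the orbit if $\sigma_k>\sigma_{k+1}$.

\begin{lemma}\label{asymptotic}
Assume (MS). Along every orbit, $\eta_k(T_n)\to0$ for each gap $k$, and
\[\big\|A_n-|T_n^*|\big\|\to0,\qquad \|[A_n,U_n]\|\to0,\qquad\|T_{n+1}-T_n\|\to0.\]
\end{lemma}

\begin{proof}
The first statement follows from Lemma \ref{KyFan}, as $\gamma(\sigma_k,\sigma_{k+1})>0$.
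Omitting the index $n$, we have
\[\big\||T|-|T^*|\big\|\leq\sum_{i<\infty}(s_i-s_{i+1})\|E_i-UE_iU^*\|,\]
and Lemma \ref{layer} with Eq.(\ref{eta}) gives
\[\|\Delta(T)-T\|=\Big\|\sum_{i,j}c_{ij}[E_i,U]E_j\Big\|\leq\sum_{i<\infty}\big(m(s_i,s_1)-m(s_{i+1},s_1)\big)\|E_i-UE_iU^*\|.\]
Each term of these two series tends to $0$ as $n\to\infty$: the norm does if $i$ is a gap, and the coefficient does otherwise.
The tails $i\geq k$ are at most $s_k$ and $m(s_k,s_1)-m(0,s_1)$, which are small uniformly in $n$ by Corollary \ref{singular}.
Finally, $[|T|,U]=(|T|-|T^*|)U$.
\end{proof}

\begin{example}
For $a,b>0$,
\[\Delta\begin{pmatrix}0&a\\b&0\end{pmatrix}=\begin{pmatrix}0&m(b,a)\\m(a,b)&0\end{pmatrix}.\]
For a symmetric mean, the eigenvalues $\pm\sqrt{ab}$ become $\pm m(a,b)$, so the spectrum is not preserved.
The trivial mean $m(s,t)=s$ exchanges $a$ and $b$ forever, and has to be excluded.
For $b=0$, the usual partial isometry gives the lower left entry $0$ instead of $m(a,0)$.
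Thus $\Delta$ is discontinuous when $m(1,0)>0$.
\end{example}

\section{Convergence results}
By Lemma \ref{asymptotic}, the iterates become almost normal under (MS).
This does not prevent their eigenvectors from drifting, because $\sum_n\|T_{n+1}-T_n\|$ need not be finite.
Following \cite{I2026}, we single out the blocks responsible for the drift and show that these decay exponentially.
We begin with the blocks joining distinct singular values.

\begin{proposition}\label{radial}
Assume (MS), and let $k$ be a gap of an orbit $\{T_n\}$.
Then $\eta_k(T_n)$ is exponentially small, and $E_k(T_n)$ converges exponentially fast to a projection $P^{(k)}$ of rank $k$.
\end{proposition}

\begin{proof}
Fix $a,b$ with $\sigma_{k+1}<b<a<\sigma_k$, and let $n$ be so large that $s_{k+1}(T_n)<b$ and $a<s_k(T_n)$.
We omit the index $n$, and a prime stands for the index $n+1$.
Let $P=E_k(T)$, $H_1=PH$, $H_2=(I-P)H$, and write
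\[|T|=\begin{pmatrix}A_{(1)}&0\\0&A_{(2)}\end{pmatrix},\qquad U=\begin{pmatrix}V&Y\\X&W\end{pmatrix},\qquad \eta=\|X\|_2.\]
For operators from $H_1$ to $H_2$, the symbol $\approx$ means equality up to an error whose Hilbert--Schmidt norm is $o(1)\eta$ as $n\to\infty$.
The relation $U^*UP=P$ reads $V^*V=I-X^*X$ and $Y^*V+W^*X=0$.
As $\eta\to0$ and $\dim H_1=k$, the matrix $V$ is unitary up to $o(1)$, and $Y^*\approx-W^*XV^*$.

On the Hilbert space of Hilbert--Schmidt operators $Z:H_1\to H_2$, define commuting self-adjoint operators by
$\sfs Z=ZA_{(1)}$ and $\sft Z=A_{(2)}Z$.
Their joint spectrum lies in the rectangle $\Omega=[a,\|T_0\|]\times[0,b]$.
The definition of $\Delta$ gives the off-diagonal blocks of $T'$ exactly:
\[T'_{21}=m(\sft,\sfs)X,\qquad (T'_{12})^*=m(\sfs,\sft)Y^*\approx-m(\sfs,\sft)(W^*XV^*).\]
By Lemma \ref{asymptotic}, the following hold in the operator norm:
\[T'_{11}=VA_{(1)}+o(1),\qquad T'_{22}=WA_{(2)}+o(1),\qquad WA_{(2)}W^*=A_{(2)}+o(1).\]
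The last one is the $(2,2)$ block of $U|T|U^*=|T|+o(1)$.
The same lemma gives $[A_{(1)},V]\to0$ and $[A_{(2)},W]\to0$.
By polynomial approximation, left multiplication by $W,W^*$ and right multiplication by $V,V^*$ therefore
commute with $g(\sfs,\sft)$ up to $o(1)$, for each fixed $g\in C(\Omega)$.
Using these facts, we obtain
\begin{align*}
(T'^*T')_{21}&=(T'_{12})^*T'_{11}+(T'_{22})^*T'_{21}\approx\big(\sft\, m(\sft,\sfs)-\sfs\, m(\sfs,\sft)\big)(W^*X),\\
(T'T'^*)_{21}&=T'_{21}(T'_{11})^*+T'_{22}(T'_{12})^*\approx\big(\sfs\, m(\sft,\sfs)-\sft\, m(\sfs,\sft)\big)(XV^*).
\end{align*}

Both $T'^*T'$ and $T'T'^*$ are equal to $|T|^2+o(1)$.
By Lemma \ref{graph}, the ranges of $P'$ and $U'P'U'^*$ are the graphs of operators $\rho$ and $\rho_*$ from $H_1$ to $H_2$ with
\[(\sfs^2-\sft^2)\rho\approx(T'^*T')_{21},\qquad(\sfs^2-\sft^2)\rho_*\approx(T'T'^*)_{21}.\]
Thus $\rho_*\approx\alpha(XV^*)$ and $\rho\approx-\beta(W^*X)$, where $\alpha=\alpha(\sfs,\sft)$ and $\beta=\beta(\sfs,\sft)$ are given by
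\[\alpha(s,t)=\frac{s\,m(t,s)-t\,m(s,t)}{s^2-t^2},\qquad\beta(s,t)=\frac{s\,m(s,t)-t\,m(t,s)}{s^2-t^2}.\]
On $\Omega$, both $m(s,t)$ and $m(t,s)$ lie in $[t,s]$, so $\alpha,\beta\geq0$.
Moreover, by Eq.(\ref{gamma}),
\[\kappa:=\max_\Omega(\alpha+\beta)=\max_\Omega\Big(1-\frac{\gamma(s,t)}{s+t}\Big)<1.\]
For $\|Z\|_2=1$, the asymptotic commutation and the Cauchy--Schwarz inequality give
\begin{align*}
|\inpr{\rho_*-\rho}{Z}|&\leq\|\alpha^{1/2}(XV^*)\|_2\|\alpha^{1/2}Z\|_2+\|\beta^{1/2}(W^*X)\|_2\|\beta^{1/2}Z\|_2+o(1)\eta\\
&\leq\|\alpha^{1/2}X\|_2\|\alpha^{1/2}Z\|_2+\|\beta^{1/2}X\|_2\|\beta^{1/2}Z\|_2+o(1)\eta\\
&\leq(\kappa+o(1))\eta.
\end{align*}
Now Eq.(\ref{eta}) and Eq.(\ref{graphprojection}) show
\[\eta'=\|\rho_*-\rho\|_2+O(\eta^2)\leq(\kappa+o(1))\eta,\qquad\|P'-P\|_2=O(\eta).\]
Both statements follow.
\end{proof}

A sequence $\{S_n\}$, defined for large $n$, is called an \textit{approximate orbit} if it lies in a compact subset of some $GL(r,\C)$ and
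$S_{n+1}-\Delta(S_n)$ is exponentially small.
Blocks that decouple exponentially fast give approximate orbits.

\begin{lemma}\label{block}
Let $\{T_n\}$ be an orbit, and let $\Pi_n$ be spectral projections of $A_n$ with $A_n\Pi_n\geq c\,\Pi_n$ for a constant $c>0$.
Assume that $[\Pi_n,U_n]$ and $\Pi_n-\Pi$ are exponentially small, where $\Pi$ is a nonzero projection of finite rank.
Then the compressions $S_n$ of $T_n$ to $\Pi H$ form an approximate orbit.
Moreover, $T_n\Pi-S_n\Pi$ and $|S_n|\Pi-A_n\Pi_n$ are exponentially small.
\end{lemma}

\begin{proof}
In this proof, $\equiv$ denotes equality up to an exponentially small error.
By Eq.(\ref{rotation}), there are unitaries $R_n\equiv I$ with $R_n\Pi_nR_n^*=\Pi$ for large $n$.
Let $B_n$ and $V_n$ be the compressions of $R_nA_nR_n^*$ and $R_nU_nR_n^*$ to $\Pi H$.
Then $c\leq B_n\leq\|T_0\|$, $V_n^*V_n\equiv I$, and $S_n\equiv V_nB_n$.
Hence the polar factors of $S_n$ agree with $V_n$ and $B_n$ up to exponentially small errors.
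Since $\Pi_n$ is a spectral projection of $A_n$, the compression of $R_nT_{n+1}R_n^*$ to $\Pi H$ is exactly $M_{B_n}(V_n)$, in the notation of Lemma \ref{smooth}.
That lemma gives $S_{n+1}\equiv M_{B_n}(V_n)\equiv\Delta(S_n)$.
Finally, $T_n\Pi\equiv U_n\Pi_nA_n\equiv\Pi_nT_n\Pi_n\equiv S_n\Pi$.
\end{proof}

To use a triangular frame, we need a substitute for the invariance of the spectrum.

\begin{lemma}\label{characteristic}
The characteristic polynomials of an approximate orbit $\{S_n\}$ converge.
\end{lemma}

\begin{proof}
Let $S=UA$ be the polar decomposition of a matrix in a fixed compact subset of $GL(r,\C)$.
We use an eigenbasis of $A$, with eigenvalues $s_i$, and write $U=(u_{ij})$.
Then $\Delta(S)=(m(s_i,s_j)u_{ij})$ and $\|[A,U]\|_2^2=\sum(s_i-s_j)^2|u_{ij}|^2$.
By Eq.(\ref{between}),
\[m(s,t)^2\leq\lambda s^2+(1-\lambda)t^2-\lambda(1-\lambda)(s-t)^2.\]
Since $U$ is unitary, this gives $\|\Delta(S)\|_2^2\leq\|S\|_2^2-\lambda(1-\lambda)\|[A,U]\|_2^2$.
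Thus $\|[A,U]\|_2^2$ is summable along an approximate orbit.

Taylor's formula gives $m(s,t)=t+\lambda t\log(s/t)+O((s-t)^2)$, so
\begin{equation}\label{flow}
\Delta(S)=S+\lambda[\log A,S]+Z,\qquad|z_{ij}|\leq C(s_i-s_j)^2|u_{ij}|.
\end{equation}
Also $\|\Delta(S)-S\|_2\leq\|[A,U]\|_2$, because $|m(s,t)-t|\leq|s-t|$.
Fix $p\geq1$.
As $\Tr(S^{p-1}[\log A,S])=0$, we get
\[\Tr\Delta(S)^p-\Tr S^p=p\Tr(S^{p-1}Z)+O(\|[A,U]\|_2^2).\]
Here
\[|\Tr(S^{p-1}Z)|\leq C\sum_{i,j}(s_i-s_j)^2|(S^{p-1})_{ji}||u_{ij}|\leq C\|[A,S^{p-1}]\|_2\|[A,U]\|_2,\]
which is $O(\|[A,U]\|_2^2)$ because $[A,S]=[A,U]A$.
Hence $\Tr S_n^p$ has summable increments for every $p$, and Newton's identities finish the proof.
\end{proof}

The next proof is the discrete form of the triangular argument of \cite[Section 3]{I2026}.

\begin{proposition}\label{angular}
Let $\{S_n\}$ be an approximate orbit with $|S_n|\to\sigma I$ for some $\sigma>0$.
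Then $\{S_n\}$ converges.
\end{proposition}

\begin{proof}
By homogeneity we may assume $\sigma=1$.
All limit points of $\{S_n\}$ are then unitary, and by Lemma \ref{characteristic} they have the same characteristic polynomial $\chi$.
If $\chi$ has only one root, we are done.
Otherwise, fix a root $\zeta$ and a small circle around it.
Let $F_n$ be the orthogonal projection onto the Riesz subspace of $S_n$ for this circle.
With respect to $F_n$ and $I-F_n$,
\[S_n=\begin{pmatrix}B_n&Y_n\\0&C_n\end{pmatrix}.\]
Since $S_n$ is unitary up to $o(1)$, so are $B_n$ and $C_n$, and $Y_n\to0$.
By compactness, $B_n=\zeta I+o(1)$ and $C_n=N_n+o(1)$, where $N_n$ is a unitary whose eigenvalues are the other roots of $\chi$.
Put $D=\zeta I\oplus N_n$, $N=N_n$, and $Y=Y_n$.
Choose $q<1$ with $S_{n+1}-\Delta(S_n)=O(q^n)$, and let $\simeq$ denote equality up to an error $o(1)\|Y\|_2+O(q^n)$.

By Eq.(\ref{flow}), the derivative of $\Delta$ at a unitary $D$ is $Z\mapsto Z+\lambda[\Re(D^*Z),D]$.
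The map $\Delta$ is smooth near the unitary group (Lemma \ref{smooth}), and $\Delta(B_n\oplus C_n)$ is block diagonal.
Expanding $\Delta$ at $B_n\oplus C_n=D+o(1)$ and putting $K=\frac12\bar\zeta Y$, we get
\[(S_{n+1})_{12}\simeq Y+\lambda K(N-\zeta),\qquad(S_{n+1})_{21}\simeq\lambda(\zeta-N)K^*,\]
where the blocks are still taken with respect to $F_n$.
As $S_{n+1}=D+o(1)$, Lemma \ref{graph} shows that the range of $F_{n+1}$ is the graph of an operator $\rho$ with
$(\zeta-N)\rho\simeq(S_{n+1})_{21}$.
Thus $\rho\simeq\lambda K^*$.

Let $R$ be the unitary in Eq.(\ref{rotation}).
It restores the triangular form, and $\|Y_{n+1}\|_2=\|(R^*S_{n+1}R)_{12}\|_2$.
We have
\begin{align*}
(R^*S_{n+1}R)_{12}&\simeq(S_{n+1})_{12}+\rho^*(N-\zeta)\\
&\simeq Y+2\lambda K(N-\zeta)=Y\big((1-\lambda)I+\lambda\bar\zeta N\big).
\end{align*}
The last factor has norm $\kappa=\max|1-\lambda+\lambda\bar\zeta\zeta'|<1$, the maximum being over the roots $\zeta'\neq\zeta$ of $\chi$.
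Therefore
\[\|Y_{n+1}\|_2\leq(\kappa+o(1))\|Y_n\|_2+O(q^n),\qquad\|F_{n+1}-F_n\|_2=O(\|Y_n\|_2+q^n).\]
It follows that $Y_n$ is exponentially small and that $F_n$ converges to a projection $F^\zeta$.
Its rank is the multiplicity of $\zeta$.
As $(S_n-\zeta I)F_n\to0$, the range of $F^\zeta$ is the $\zeta$-eigenspace of every limit point of $\{S_n\}$.
So $\sum_\zeta\zeta F^\zeta$ is the only limit point.
\end{proof}

\begin{cor}\label{top}
Assume (MS), and let $k$ be a gap of an orbit $\{T_n\}$.
Then $T_nP^{(k)}$ converges in norm, and $\|T_n(I-P^{(k)})\|\to\sigma_{k+1}$.
\end{cor}

\begin{proof}
Let $j\leq k$ be a gap, and let $i$ be the preceding gap, with $i=0$ and $E_0=P^{(0)}=0$ if there is none.
By Proposition \ref{radial} and Eq.(\ref{eta}), Lemma \ref{block} applies to $\Pi_n=E_j(T_n)-E_i(T_n)$ and $\Pi=P^{(j)}-P^{(i)}$.
The resulting approximate orbit satisfies $|S_n|\to\sigma_jI$, so $T_n\Pi$ converges by Pro\-po\-si\-tion \ref{angular}.
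Summing over $j$ gives the first statement.
The second follows from $\|T_n(I-E_k(T_n))\|=s_{k+1}(T_n)$.
\end{proof}

Under (MA) we have $\alpha+\beta=1$ in the proof of Proposition \ref{radial}, so that argument gives no decay.
For matrices it is enough to separate the singular values tending to $0$ from the others, and we do this with the following inequality.
Put $\theta=1-\lambda$.

\begin{lemma}\label{moduli}
Assume (MA). Along every orbit,
\[A_{n+1}\geq\theta A_n+\lambda U_n^*A_nU_n,\qquad|T_n^*|\leq\theta^n|T_0^*|+\frac{\lambda n}{\theta}A_n.\]
\end{lemma}

\begin{proof}
We have $T_{n+1}=\theta T_n+\lambda A_nU_n$, so $U_n^*T_{n+1}=\theta A_n+\lambda U_n^*A_nU_n$.
This operator is positive, and its square is $T_{n+1}^*U_nU_n^*T_{n+1}\leq A_{n+1}^2$.
The first inequality follows from the operator monotonicity of the square root.
By iteration,
\[T_n=\theta^nT_0+\lambda\sum_{j<n}\theta^{n-1-j}A_jU_j,\qquad A_n\geq\theta^nA_0+\lambda\sum_{j<n}\theta^{n-1-j}U_j^*A_jU_j.\]
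For $v,w\in H$, we have
\[|\inpr{T_0w}{v}|^2\leq\inpr{A_0w}{w}\inpr{|T_0^*|v}{v},\qquad|\inpr{A_jU_jw}{v}|^2\leq\inpr{U_j^*A_jU_jw}{w}\inpr{A_jv}{v}.\]
The Cauchy--Schwarz inequality for sums now gives
\[|\inpr{T_nw}{v}|^2\leq\inpr{A_nw}{w}\Big(\theta^n\inpr{|T_0^*|v}{v}+\lambda\sum_{j<n}\theta^{n-1-j}\inpr{A_jv}{v}\Big).\]
For $w=U_n^*v$, both $\inpr{T_nw}{v}$ and $\inpr{A_nw}{w}$ are equal to $\inpr{|T_n^*|v}{v}$.
Since $\theta^{n-j}A_j\leq A_n$ by the first inequality, we obtain the second.
\end{proof}

\begin{proposition}\label{arithmetic}
Assume (MA). Every orbit in $\M_d$ converges exponentially fast to a normal matrix.
\end{proposition}

\begin{proof}
Let $n\geq1$, and write $s_k=s_k(T_n)$, $E_k=E_k(T_n)$, $\eta_k=\eta_k(T_n)$, with $E_0=0$ and $\eta_0=0$.
The constants $C$ do not depend on $n$ or $k$.
If $s_k>0$, then $s_kU_nE_kU_n^*\leq|T_n^*|$.
Compressing by $I-E_k$, taking the trace and using Lemma \ref{moduli}, we get
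\begin{equation}\label{leak}
s_k\eta_k^2\leq Cn(\theta^n+s_{k+1}).
\end{equation}
Next, $A_n\leq s_1E_k+s_{k+1}I$ and
$\Tr(E_k(I-U_nU_n^*))\leq\Tr(E_k(I-U_nE_kU_n^*))=\eta_k^2$.
Hence the first inequality of Lemma \ref{moduli} gives
\begin{equation}\label{loss}
\Tr A_n-\Tr A_{n+1}\leq\lambda\Tr(A_n(I-U_nU_n^*))\leq C(\eta_k^2+s_{k+1}),
\end{equation}
also for $k=0$.

Let $q=\theta^{1/(d+2)}$.
One of the $d+1$ disjoint intervals $(q^{(i+1)n},q^{in}]$, $1\leq i\leq d+1$, contains no singular value of $T_n$.
For this $i$, let $k$ be the number of singular values exceeding $q^{in}$.
Both $s_{k+1}$ and $\theta^n$ are at most $q^{(i+1)n}$, so $\eta_k^2\leq Cnq^n$ by Eq.(\ref{leak}).
Thus Eq.(\ref{loss}) yields
\[\Tr A_n-\Tr A_{n+1}\leq Cnq^n.\]

Now let $r$ be the number of nonzero $\sigma_j$, and put $\Sigma_n=\sum_{j>r}s_j(T_n)$, which tends to $0$.
The sum of the $r$ largest singular values decreases by Lemma \ref{KyFan}, so $\Sigma_n\leq\Sigma_{n+1}+Cnq^n$.
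Therefore $\Sigma_n\leq C\sum_{j\geq n}jq^j$, and $s_{r+1}(T_n)$ is exponentially small.
If $r=0$, we are done.

Assume $r>0$, and let $P_n=E_r(T_n)$.
By Eq.(\ref{leak}) and Eq.(\ref{eta}), $[P_n,U_n]$ is exponentially small.
So is $A_n(I-P_n)$, and hence so is $T_{n+1}(I-P_n)=(\theta U_nA_n+\lambda A_nU_n)(I-P_n)$.
As $P_n$ and $P_{n+1}$ have the same rank,
\[\|P_{n+1}-P_n\|_2=\sqrt2\,\|P_{n+1}(I-P_n)\|_2\leq\frac{\sqrt2\,\|T_{n+1}(I-P_n)\|_2}{s_r(T_{n+1})}.\]
Thus $P_n$ converges exponentially fast to a projection $P$.
By Lemma \ref{block}, $T_n$ is equal to $S_n\oplus0$ up to an exponentially small error, where $\{S_n\}$ is an approximate orbit on $P\C^d$.

Let $S_n=V_nB_n$ be the polar decomposition.
That of $\Delta(S_n)$ is $V_n(\theta B_n+\lambda V_n^*B_nV_n)$.
Hence $V_{n+1}-V_n$ is exponentially small, and $V_n$ converges exponentially fast to a unitary $V$.
Moreover $B_{n+1}-\Phi(B_n)$ is exponentially small, where $\Phi(B)=\theta B+\lambda V^*BV$.
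The linear map $\Phi$ is diagonalizable, and each of its eigenvalues is $1$ or has modulus less than $1$.
So $B_n$ converges exponentially fast to a fixed point $B\geq0$ of $\Phi$.
Then $B$ commutes with $V$, and the limit $VB\oplus0$ is normal.
\end{proof}

\begin{theorem}\label{main}
Assume (MS) or (MA). Then every orbit in $\M_d$ converges to a normal matrix.
In particular, for every nontrivial operator mean and every matrix $T$, the iterated induced Aluthge transforms of $T$ converge to a normal matrix.
\end{theorem}

\begin{proof}
The case (MA) is Proposition \ref{arithmetic}.
Assume (MS).
If $\sigma_1=0$, the orbit tends to $0$.
Otherwise, apply Corollary \ref{top} to the last gap $k$, for which $\sigma_{k+1}=0$.
The limit is normal by Lemma \ref{asymptotic}.
The second statement follows from Remark \ref{KuboAndo}.
\end{proof}

\begin{example}
Under (MS), the convergence need not be exponential.
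Take $m(s,t)=\sqrt{st}$ and let $T_0$ be the $2$-by-$2$ Jordan block with eigenvalue $1$.
Each $T_n$ is similar to $T_0$, so $y_n=\|T_n-I\|_2$ is positive, tends to $0$, and satisfies $\|T_n\|_2^2=2+y_n^2$.
For this mean,
\[y_n^2-y_{n+1}^2=\|T_n\|_2^2-\|T_{n+1}\|_2^2=\tfrac12\|[A_n-I,U_n-I]\|_2^2=O(y_n^4).\]
Hence $y_n\geq cn^{-1/2}$ for some $c>0$, as for the flow in the $2$-by-$2$ example of \cite{I2026}.
\end{example}

\section{The case of compact operators}
Now let $H$ be infinite dimensional.
Section 2 and Corollary \ref{top} were proved in this generality, so it only remains to deal with infinitely many gaps.

\begin{theorem}\label{compact}
Assume (MS).
Then every orbit $\{T_n\}$ of compact operators converges in the operator norm to a normal compact operator.
In particular, this holds for every operator mean that is not a weighted arithmetic mean or a trivial mean.
\end{theorem}

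\begin{proof}
If $\sigma_1=0$, the orbit tends to $0$.
Otherwise, let $\varepsilon>0$.
As $\sigma_k\to0$ by Corollary \ref{singular}, there is a gap $k$ with $\sigma_{k+1}<\varepsilon$.
Corollary \ref{top} gives
\[\limsup_{n,n'\to\infty}\|T_n-T_{n'}\|\leq2\sigma_{k+1}<2\varepsilon.\]
Thus the orbit is a Cauchy sequence.
Its limit is compact, and it is normal by Lemma \ref{asymptotic}.
\end{proof}

\begin{cor}
Assume (MS), and let $1<p<\infty$.
If $\|T_0\|_p<\infty$, then the orbit converges with respect to $\|\cdot\|_p$.
\end{cor}

\begin{proof}
Let $N$ be the limit.
The sequence $\{h_k\}$ of Corollary \ref{singular} belongs to $\ell^p$ by Hardy's inequality, and
$s_{2k}(T_n-N)\leq s_{2k-1}(T_n-N)\leq s_k(T_n)+s_k(N)\leq2h_k$.
Each singular value of $T_n-N$ tends to $0$, so dominated convergence applies.
\end{proof}

Compactness cannot simply be dropped.
The Aluthge iterates of a weighted shift may fail to converge in the weak operator topology \cite{CJL2005}; see \cite{Y2021} for other means.

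Theorem \ref{compact} does not cover (MA).
Lemma \ref{moduli} holds in infinite dimensions, but the choice of an empty interval in the proof of Proposition \ref{arithmetic} requires finitely many singular values.

\begin{question}
Do the iterated mean transforms of every compact operator converge in norm?
\end{question}

\section{Conclusion}
The Antezana--Pujals--Stojanoff theorem holds for every nontrivial operator mean and every matrix.
It therefore depends neither on the preservation of the spectrum nor on the continuity of the transform.

For strictly concave means, one quantity controls the large-scale behavior.
The defect $s+t-m(s,t)-m(t,s)$ measures the decrease of the Ky Fan norms, and it also determines our bound on the rate at which distinct singular values decouple.
Inside a cluster of singular values, the iteration is close enough to an isospectral flow for Izumi's triangular argument to apply.
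These estimates allow an infinite dimensional complement, which gives the theorem for compact operators.

For the arithmetic means the defect vanishes, and an operator inequality between the two moduli takes its place.
This yields exponential convergence for all matrices.
The compact case of these means remains open.

\appendix
\section{Appendix}
\subsection{Smoothness at invertible matrices}
For a positive definite matrix $B=\sum_ssP_s$ and a matrix $V$ of the same size, put $M_B(V)=\sum_{s,t}m(s,t)P_sVP_t$.

\begin{lemma}\label{smooth}
The map $(B,V)\mapsto M_B(V)$ is smooth.
Consequently, $\Delta$ is smooth on $GL(r,\C)$.
\end{lemma}

\begin{proof}
Locally in $B$, we may replace $m$ by a smooth function with compact support in $(0,\infty)^2$.
Fourier inversion gives a Schwartz function $g$ with
\[M_B(V)=\iint g(x,y)\,e^{ixB}Ve^{iyB}\,dx\,dy.\]
The derivatives of $B\mapsto e^{ixB}$ grow at most polynomially in $x$, so we can differentiate under the integral sign.
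The polar factors of an invertible matrix depend smoothly on it, which proves the second statement.
\end{proof}

\subsection{Invariant subspaces as graphs}
Let $H=H_1\oplus H_2$ with $\dim H_1<\infty$, and let $\rho:H_1\to H_2$ satisfy $\|\rho\|_2\leq1$.
The operator
\begin{equation}\label{rotation}
R=\begin{pmatrix}I&-\rho^*\\\rho&I\end{pmatrix}\begin{pmatrix}(I+\rho^*\rho)^{-1/2}&0\\0&(I+\rho\rho^*)^{-1/2}\end{pmatrix}
=\begin{pmatrix}I&-\rho^*\\\rho&I\end{pmatrix}+O(\|\rho\|_2^2)
\end{equation}
is unitary and carries $H_1$ onto the graph of $\rho$.
Hence the orthogonal projection onto this graph is
\begin{equation}\label{graphprojection}
\begin{pmatrix}I&\rho^*\\\rho&0\end{pmatrix}+O(\|\rho\|_2^2).
\end{equation}
The errors are in the Hilbert--Schmidt norm.
The following is the usual first order perturbation formula (compare \cite[Chapter VII]{B1997}).

\begin{lemma}\label{graph}
For each $n$, let $D=D_1\oplus D_2$ be a normal operator on $H=H_1\oplus H_2$, where $\dim H_1=k$ is fixed and the decomposition may depend on $n$.
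Assume that a fixed circle $\Gamma$ has the spectrum of $D_1$ inside and that of $D_2$ outside, both at distance at least $c>0$ from $\Gamma$.
Let $G=G_n$ satisfy $\|G-D\|\to0$.
Then, for large $n$, the Riesz subspace of $G$ for $\Gamma$ is the graph of an operator $\rho:H_1\to H_2$ with
\[\|\rho\|_2=O(\|G_{21}\|_2),\qquad\|\rho D_1-D_2\rho-G_{21}\|_2=o(1)\|G_{21}\|_2.\]
\end{lemma}

\begin{proof}
The resolvent of $D$ is bounded by $1/c$ on $\Gamma$.
So the Riesz projection of $G$ differs from the projection onto $H_1$ by $o(1)$, and its range is the graph of some $\rho$ with $\|\rho\|\to0$.
Invariance of the graph means $G_{21}+G_{22}\rho=\rho(G_{11}+G_{12}\rho)$, that is,
\[\rho D_1-D_2\rho-G_{21}=(G_{22}-D_2)\rho-\rho(G_{11}-D_1)-\rho G_{12}\rho.\]
The right-hand side has Hilbert--Schmidt norm $o(1)\|\rho\|_2$.
On the other hand, $\|\rho D_1-D_2\rho\|_2\geq2c\|\rho\|_2$, since $D_1$ and $D_2$ are normal and their spectra are at distance at least $2c$.
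Both estimates follow.
\end{proof}

\end{document}
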